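\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Fast-Decodable Space--Time Codes for the $N$-Relay MIMO Channel via a Unitary Splitting}
\author{Claude}
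\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the main theorem of Barreal, Hollanti and Markin on fast-decodable space--time codes for the Multiple-Input Multiple-Output (MIMO) channel with $N$ relays. One fixed unitary matrix splits every codeword into $2\times2$ blocks. The determinant is then a field norm of a value of a diagonal quadratic form in four variables, and the four variables index the decoding groups. No theory of division algebras or of iterated codes is used.

Rank, rate, full diversity and nonvanishing determinants are obtained under the original hypotheses. The decoding statement needs a correction: it is shown to hold if and only if the two parameters $\gamma$ and $\theta$ of the construction are totally negative.
\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{elays} make a wireless link more reliable by offering the signal several independent paths. The cost falls on the receiver. The number of symbols in a distributed Space--Time (ST) codeword grows with the number of relays, and an exhaustive Maximum-Likelihood (ML) search is exponential in that number. One therefore wants codes whose symbols can be decoded in small independent groups, and which still have full diversity and the Nonvanishing Determinant (NVD) property. For the amplify-and-forward channel, Yang and Belfiore \cite{yang} showed that block-diagonal NVD codes are the natural objects to look for.

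\subsection{Related Work and Contributions}

Barreal, Hollanti and Markin \cite[Thm.~2]{bhm} gave the first general family of this kind for terminals with several antennas; see also the survey \cite{survey}. They double a quaternionic code by the iterated construction of Markin and Oggier \cite{markin}, and place the $N$ Galois conjugates of the result on a diagonal. Their proof, the only one known to us, shows that the quaternion algebra is division and then relies on \cite{markin} for the doubled code. This brings in the structure of the iterated algebra, the criterion $\theta\ne z\tau(z)$ for it to be division, the verification of that criterion through quadratic forms, and a result on inherited orthogonality. The last result compares weight matrices in the same half of the doubled code. Group decodability also involves pairs from different halves, and there the sign of $\theta$ matters.

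The ideas we use have precedents. Markin and Oggier observed that the iterated algebra, when it is division, is in this case a quaternion algebra over a quadratic extension of the original center \cite[Sec.~II]{markin}. That extension is our field $\bE$. The doubled codeword is a weighted form of Jafarkhani's design \cite{jafarkhani}. Our change of basis brings it to the ABBA form of \cite{tirkkonen} and then takes sums and differences, a familiar device for quasi-orthogonal codes (cf.~\cite{su}). Hollanti, Lahtonen and Lu \cite{hll} used an Alamouti-like block structure to decode a quaternionic code with center $\Q(\sqrt2)$. Finally, our valuation argument is the elementary case of Springer's theorem, which Unger and Markin \cite{unger} applied to ST codes.

This article contributes the following.
\begin{itemize}
\item A proof of the theorem (Theorem~\ref{thm:main}) in which every conclusion is read off one matrix identity. Besides basic facts on number fields, it uses only Hensel's lemma for square roots.
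\item The exact range in which the decoding statement is true. As printed, \cite[Thm.~2]{bhm} assumes $\gamma<0$ and puts no sign condition on $\theta$, and in that generality the statement is false. We prove it when $\gamma$ and $\theta$ are totally negative, and show in Proposition~\ref{prop:converse} that it fails in every other case. The proof of Theorem~\ref{thm:main} does not depend on this converse.
\end{itemize}

Section~\ref{sec:stc} fixes the definitions and describes the code. Section~\ref{sec:main} contains the theorem, its proof and the converse, followed by examples. Section~\ref{sec:conclusions} concludes.

\section{Space--Time Codes}
\label{sec:stc}

Let $B_1,\ldots,B_k\in\Mat(n,\CC)$ be linearly independent over $\R$, and let $S\subset\Z$ be a finite alphabet. The matrices $\sum s_lB_l$ with $s_l\in S$ form a ST code with \emph{weight matrices} $B_l$, of \emph{rank} $k$ and \emph{rate} $k/n$ real symbols per channel use (rscu). As in \cite[Sec.~II-A]{bhm}, we also call a matrix lattice $\cX$ a code, and take as its weight matrices a $\Q$-basis of $\Q\cX$ lying in $\cX$. It has \emph{full diversity} if its nonzero elements are invertible, and the \emph{NVD property} if their determinants are bounded away from zero.

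\subsection{Fast-Decodable Space--Time Codes}

Two matrices $B,B'$ are \emph{mutually orthogonal} if $BB'^\dagger+B'B^\dagger=0$. This relation is $\R$-bilinear, is preserved by unitary conjugation, and can be tested block by block on block-diagonal matrices. It makes the cross term of $B$ and $B'$ in the ML metric $\|Y-H\sum s_lB_l\|_F^2$ vanish for every channel matrix $H$.

\begin{definition}\label{def:fd}
Partition the weight matrices into a possibly empty set $\Gamma_0$ and nonempty groups $\Gamma_1,\ldots,\Gamma_g$, $g\ge2$, such that matrices from different groups are mutually orthogonal. The \emph{decoding complexity} given by this partition is $|S|^{k'}$, where
\[
k'=|\Gamma_0|+\max_{1\le l\le g}|\Gamma_l|.
\]
The code is \emph{$g$-group decodable} if $\Gamma_0$ is empty, and \emph{fast-decodable} if $k'<k-2$.
\end{definition}

The decoder runs through the symbols of $\Gamma_0$ and, for each choice, treats the groups separately. This is the measure of complexity used in \cite[Prop.~3]{bhm} and in \cite{berhuy}, and the only one meant below.

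\subsection{The Iterated Relay Code}
\label{subsec:code}

Let $p\ge5$ be prime, $N=(p-1)/2$, $\xi=2\cos(2\pi/p)$ and $\bK=\Q(\xi)$, a totally real cyclic field of degree $N$. Let $a<0$ be a square-free integer, $\bL=\bK(\sqrt a)$, and let $\eta$ generate the Galois group of $\bL/\Q(\sqrt a)$. For $\gamma,\theta\in\bK^\times$ put
\[
\rho=\sqrt{-\gamma},\qquad \mu=\sqrt{|\theta|},\qquad \zeta=\theta/|\theta|.
\]
We identify an element $x=x_0+x_1\sqrt a+\bj(x_2+x_3\sqrt a)$ of the quaternion algebra $\mathcal C=(a,\gamma)_{\bK}=\bL\oplus\bj\bL$ with its coordinate vector in $\bK^4$. Its matrix, denoted $\tilde\lambda(x)$ in \cite{bhm}, is
\[
A(x)=\sum_{r=0}^3x_rA_r=
\begin{bmatrix}x_0+x_1\sqrt a&-\rho(x_2-x_3\sqrt a)\\ \rho(x_2+x_3\sqrt a)&x_0-x_1\sqrt a\end{bmatrix},
\]
where
\[
A_0=I,\quad A_1=\diag(\sqrt a,-\sqrt a),\quad A_2=\rho J,\quad A_3=A_2A_1,\quad
J=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right].
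\]
We use the same formula for all $x\in\CC^4$. Then
\begin{equation}\label{eq:form}
\det A(x)=q(x):=(x_0^2-\gamma x_2^2)-a\,(x_1^2-\gamma x_3^2).
\end{equation}
The map $\tau:\sqrt a\mapsto-\sqrt a$ acts on $A(x)$ by changing the signs of $x_1$ and $x_3$. For $x,y\in\mathcal C$, $X=A(x)$ and $Y=A(y)$, the doubled codeword and the relay codeword are
\[
M(x,y)=\begin{bmatrix}X&\zeta\mu\,\tau(Y)\\ \mu Y&\tau(X)\end{bmatrix},
\qquad
W(x,y)=\diag\bigl\{\eta^i(M(x,y))\bigr\}_{i=0}^{N-1}.
\]
In \cite{bhm} they are written $\tilde\alpha_{\tau,\theta}(X,Y)$ and $\Psi_{\eta,N}(\tilde\alpha_{\tau,\theta}(X,Y))$.

Since $\rho$ and $\mu$ need not lie in $\bL$, we extend $\eta$ to an automorphism of $\overline\Q$ and apply it entrywise. Thus $\eta$ commutes with determinants, as the proof in \cite{bhm} requires. Another extension can only change the signs of $\eta^i(\rho)$ and $\eta^i(\mu)$, which conjugates the code by a diagonal matrix with entries $\pm1$.

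An order $\cO\subset\mathcal C$ defines the code
\[
\cX=\{W(x,y)\mid x,y\in\cO\}.
\]
All we use about $\cO$ is that it is a finitely generated additive group spanning $\mathcal C$ over $\Q$. Put $\omega=(1+\sqrt a)/2$ if $a\equiv1\bmod4$, and $\omega=\sqrt a$ otherwise. The weight matrices chosen in \cite{bhm} are
\begin{equation}\label{eq:weights}
W(\xi^lb,0),\quad W(0,\xi^lb),\qquad 0\le l<N,\quad b\in\{1,\omega,\bj,\bj\omega\}.
\end{equation}
If they do not all lie in $\cX$, we multiply them by a positive integer so that they do.

\section{Fast-Decodable Codes for the MIMO Relay Channel}
\label{sec:main}

\subsection{The Main Theorem}

An element of $\bK$ is \emph{totally negative} if all its conjugates are negative.

\begin{theorem}[cf.\ {\cite[Thm.~2]{bhm}}]\label{thm:main}
Suppose that $\fp=a\cO_{\bK}$ is a prime ideal, that $\gamma$ and $\theta$ are nonsquares modulo $\fp$, and that the form $\gamma u^2-\theta v^2$ has no nontrivial zero over $\bL$. Let $\cO\subset\mathcal C$ be any order.
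\begin{itemize}
\item[(i)] The code $\cX$ is a lattice of rank $8N$ and rate $2$ rscu. It has full diversity and the NVD property.
\item[(ii)] If $\gamma$ and $\theta$ are totally negative, then $\cX$ is fast-decodable. With the weight matrices \eqref{eq:weights}, it is $2$-group decodable with complexity $|S|^{4N}$ if $a\equiv1\bmod4$, and $4$-group decodable with complexity $|S|^{2N}$ otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
We first split the codewords. The matrix $J$ commutes with $A_0,A_2$ and anticommutes with $A_1,A_3$, so $\tau(X)J=JX$ and $\tau(Y)J=JY$. Choose $\varepsilon$ with $\varepsilon^2=-\zeta$. Multiplying out, with $J^2=-I$, gives
\begin{equation}\label{eq:identity}
\begin{bmatrix}X&\zeta\mu\,\tau(Y)\\ \mu Y&\tau(X)\end{bmatrix}V
=V\begin{bmatrix}X+\varepsilon\mu JY&0\\0&X-\varepsilon\mu JY\end{bmatrix},
\qquad
V=\begin{bmatrix}\varepsilon I&\varepsilon I\\-J&J\end{bmatrix}.
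\end{equation}
Put $t=\varepsilon\mu/\rho$, so that $t^2=\theta/\gamma$. As $(t,1)$ is a zero of $\gamma u^2-\theta v^2$, the field $\bE=\bK(t)$ is quadratic over $\bK$. Let a prime denote its conjugation $t\mapsto-t$. Since $\varepsilon\mu J=tA_2$ and $A_2^2=\gamma I$, the two diagonal blocks on the right of \eqref{eq:identity} are $A(z)$ and $A(z')$, where
\begin{equation}\label{eq:z}
z=(x_0+t\gamma y_2,\;\; x_1+t\gamma y_3,\;\; x_2+ty_0,\;\; x_3+ty_1)\in\bE^4.
\end{equation}
Note that $z=0$ only if $x=y=0$. Each $\eta^i(V)/\sqrt2$ is unitary, because $\eta^i(\varepsilon)=\pm\varepsilon$ has modulus one. Applying $\eta^i$ to \eqref{eq:identity} therefore gives a unitary matrix $U$, independent of $x$ and $y$, with
\begin{equation}\label{eq:split}
U^\dagger\,W(x,y)\,U=\diag\bigl\{\eta^i(A(z)),\ \eta^i(A(z'))\bigr\}_{i=0}^{N-1}.
\end{equation}
In particular,
\begin{equation}\label{eq:det}
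\det W(x,y)=\Nm_{\bE/\Q}(q(z)).
\end{equation}

(i) The finite field $\cO_{\bK}/\fp$ contains nonsquares, so its characteristic is odd, and the quotient $\theta/\gamma$ of two nonsquares is a nonzero square in it. By Hensel's lemma, $\bE$ embeds over $\bK$ into the completion $\bK_\fp$. Let $\nu$ be the valuation of $\bK_\fp$, so that $\nu(a)=1$. As $\gamma$ is a nonsquare modulo $\fp$,
\[
\nu(u^2-\gamma v^2)=2\min\{\nu(u),\nu(v)\}\qquad\text{for }(u,v)\in\bK_\fp^2\setminus\{0\}.
\]
Hence, for $z\ne0$, the two terms of $q(z)$ in \eqref{eq:form} are not both zero. They cannot cancel, since when nonzero the first has even valuation and the second odd. Thus $q(z)\ne0$.

As $\cO$ is finitely generated, there is an integer $m\ge1$ with $m\,q(z)\in\cO_{\bE}$ for all $x,y\in\cO$. The norm of a nonzero algebraic integer is a nonzero integer, so \eqref{eq:det} gives
\[
|\det W(x,y)|\ge m^{-2N}\qquad\text{for all }(x,y)\in\cO^2\setminus\{0\}.
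\]
This is full diversity and the NVD property. It also shows that the additive map $W$ is injective on $\cO^2\cong\Z^{8N}$ and has discrete image. So $\cX$ is a lattice of rank $8N$, and its rate is $8N/4N=2$.

(ii) Now every conjugate of $\rho$ and of $t$ is real, and $\eta$ fixes $\sqrt a$. Each block in \eqref{eq:split} is therefore a \emph{real} linear combination of those $A_r$ for which $z_r\ne0$. The matrices $A_0,\ldots,A_3$ are pairwise mutually orthogonal, since $A_1,A_2,A_3$ are skew-Hermitian and anticommute. So two codewords are mutually orthogonal whenever their vectors $z$ have disjoint supports.

The supports of the weight matrices \eqref{eq:weights} can be read from \eqref{eq:z}. If $\omega=\sqrt a$, each of $\{0\},\{1\},\{2\},\{3\}$ is the support of $2N$ of them. If $\omega=(1+\sqrt a)/2$, then $4N$ are supported in $\{0,1\}$ and the other $4N$ in $\{2,3\}$. These are the required groups, and $4N<8N-2$.
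\end{proof}

\begin{remark}
If $\gamma,\theta\in\cO_{\bK}$ and $\cO=\cO_{\bL}\oplus\bj\cO_{\bL}$, the entries of the codewords are algebraic integers. The rational number \eqref{eq:det} is then an integer, and the minimum determinant is $1$.
\end{remark}

\begin{remark}\label{rmk:general}
For totally negative $\gamma$ and $\theta$, even the valuation argument can be dropped, because $\bE\subset\R$ and $q$ is positive definite. Both parts of the theorem then hold for any totally real cyclic field $\bK=\Q(\xi)$ and any square-free $a<0$, provided only that $\theta/\gamma$ is not a square in $\bK$. Such fields exist in every degree, so every number $N$ of relays is covered.
\end{remark}

\begin{remark}
The single-antenna result \cite[Thm.~1]{bhm} needs no splitting. There $\bK=\bF(\xi)$ is cyclic of degree $N$ over an imaginary quadratic field $\bF$, $\xi$ is totally real, $a<0$, the algebra $\mathcal C$ is assumed to be division, and the codewords are $\diag\{\eta^i(A(x))\}$. For $x\ne0$ in an order, the determinant $\Nm_{\bK/\bF}(q(x))$ is a nonzero element of $\bF$ with bounded denominator. This gives the NVD property, rank $8N$ and rate $4$ rscu. If $\gamma$ is totally negative, the $4N$ weight matrices whose only nonzero coordinate is $x_r=\xi^l$ form four groups of size $N$, as in (ii). Placing the other $4N$ in $\Gamma_0$ gives complexity $|S|^{5N}$.
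\end{remark}

\subsection{Necessity of the Sign Condition}

We now show that Theorem~\ref{thm:main}(ii) covers every case in which the complexities stated in \cite[Thm.~2]{bhm} are correct. The argument adapts the count of skew-Hermitian matrices due to Berhuy, Markin and Sethuraman \cite{berhuy}.

\begin{proposition}\label{prop:converse}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that $\gamma$ or $\theta$ is not totally negative. Then $k'\ge5N$ for every choice of weight matrices of $\cX$ and every partition as in Definition~\ref{def:fd}.
\end{proposition}

\begin{proof}
Fix $i$ such that $\eta^i(\gamma)>0$ or $\eta^i(\theta)>0$, and let a hat denote the image under $\eta^i$. The $i$th pair of blocks in \eqref{eq:split} is
\[
\pi(W)=\sum_{r=0}^3\Bigl(u_r\diag(\hat A_r,\hat A_r)+v_r\diag(\hat t\hat A_r,-\hat t\hat A_r)\Bigr),
\]
where $\hat z_r=u_r+\hat tv_r$ and $(u,v)\in\bK^8\subset\R^8$. The eight matrices in this sum are linearly independent, and each is Hermitian or skew-Hermitian. Their products are real multiples of matrices in the same list, so their real span $\mathcal A$ is an algebra. There are two cases.
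\begin{itemize}
\item If $\hat\gamma,\hat\theta>0$, then $\hat t$ is real and $\hat\rho$ is imaginary. Only the two matrices with $r=1$ are skew-Hermitian.
\item If $\hat\gamma\hat\theta<0$, then $\hat t$ is imaginary, and exactly four of the eight are skew-Hermitian. Taking the upper left block identifies $\mathcal A$ with $\Mat(2,\CC)$, compatibly with $\dagger$.
\end{itemize}

For $1\le l\le g$, let $\mathcal V_l$ be the real span of $\pi(\Gamma_l)$ and $d_l$ its dimension, numbered so that $d_1$ is largest. The vectors $(u,v)$ of the members of $\Gamma_l$ are independent over $\Q$. They span a $\bK$-space of dimension $d_l$, since rank is unchanged by field extension. Hence $|\Gamma_l|\le Nd_l$. As $k'\ge8N-\sum_{l\ge2}|\Gamma_l|$, it suffices to prove $d_2+\cdots+d_g\le3$.

The spaces $\mathcal V_l$ are pairwise mutually orthogonal. In particular they are orthogonal for the inner product $\operatorname{Re}\tr(BB'^\dagger)$, so their sum is direct. By Theorem~\ref{thm:main}(i), each contains an invertible matrix. Multiply all of them on the left by the inverse of such a matrix in $\mathcal V_1$. This preserves $\mathcal A$ and mutual orthogonality, so we may assume $I\in\mathcal V_1$. Then $\mathcal V_2,\ldots,\mathcal V_g$ consist of skew-Hermitian matrices, and $d_2+\cdots+d_g\le4$.

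Suppose that equality holds. Then $\mathcal A=\Mat(2,\CC)$, and each $T\in\mathcal V_1$ satisfies $TB=BT^\dagger$ for every skew-Hermitian $B$. Taking $B=\sqrt{-1}\,I$ gives $T=T^\dagger$. So $T$ commutes with all skew-Hermitian matrices and is a real scalar. Thus $d_1=1$, every $d_l$ equals $1$, and $g=5$. But the first rows of five mutually orthogonal invertible matrices would be five nonzero orthogonal vectors in $\CC^2\cong\R^4$, which is impossible.
\end{proof}

\begin{example}
Take $p=7$, $a=-5$, $\gamma=-2$ and $\theta=\pm3$, so that $N=3$. The prime $5$ is inert in $\bK$. The numbers $-2$ and $\pm3$ are nonsquares in $\mathbb F_5$, hence in $\mathbb F_{125}$. Also $\theta/\gamma=\mp3/2$ is not a square in $\bL$, whose only quadratic subfield is $\Q(\sqrt{-5})$. Both signs thus satisfy the hypotheses printed in \cite[Thm.~2]{bhm}, which predicts complexity $|S|^6$. For $\theta=-3$ this is correct, by Theorem~\ref{thm:main}. For $\theta=3$ the complexity is at least $|S|^{15}$, by Proposition~\ref{prop:converse}. Here $\eta$ can be taken to fix $\rho=\sqrt2$ and $\mu=\sqrt3$, so the failure does not depend on how $\eta$ treats the radicals.
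\end{example}

\begin{example}
The first code of \cite[Ex.~3]{bhm} has $p=7$, $a=-3$, $\gamma=-1$ and $\theta=1-\xi$. Although $\theta<0$, its other two conjugates are positive, so the complexity is at least $|S|^{15}$. One can recover $|S|^{12}$ by letting $\eta$ act only on the coordinates of $x$ and $y$, with the same $\mu$ in all three blocks. We show that this variant loses the NVD property.

Here $t^2=\xi-1$. For $x=u$ and $y=-\bj v$ with $u,v\in\cO_{\bK}$, identity \eqref{eq:identity} shows that the modified codeword has determinant
\[
\prod_{i=0}^2\bigl(\eta^i(u)^2-t^2\,\eta^i(v)^2\bigr)^2.
\]
Since $(\xi-1)(\xi^2+2\xi)=1$, the number $e=1+\xi+(\xi^2+2\xi)t>1$ satisfies $ee'=1$. Define $u,v$ by $u+tv=e^n$ for $n\ge1$. The factor with $i=0$ is then $1$. For $i=1,2$ the number $\eta^i(t)$ is imaginary, so $|\eta^i(e)|=1$, and both remaining factors are bounded in $n$. As $\eta(e)$ is not a root of unity, the points $(\eta(u),\eta(v))$ are dense in an ellipse centered at the origin. This ellipse meets the line spanned by $(t,1)$. Hence the factor with $i=1$, and with it the determinant, becomes arbitrarily small.
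\end{example}

\section{Conclusions}
\label{sec:conclusions}

Up to a fixed unitary change of basis, a codeword of the relay code of \cite{bhm} consists of $2N$ conjugate $2\times2$ blocks determined by one vector $z$ over $\bK(\sqrt{\theta/\gamma})$. Its determinant is the norm of $q(z)$, which gives full diversity and the NVD property under the original hypotheses. When $\gamma$ and $\theta$ are totally negative, all blocks are Alamouti matrices, and the coordinates of $z$ give the decoding complexities $|S|^{4N}$ and $|S|^{2N}$. For any other choice of signs, no partition into mutually orthogonal groups attains these complexities.

\begin{thebibliography}{10}

\bibitem{yang}
S.~Yang and J.-C. Belfiore, ``Optimal space--time codes for the MIMO amplify-and-forward cooperative channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~2, pp.~647--663, 2007.

\bibitem{bhm}
A.~Barreal, C.~Hollanti, and N.~Markin, ``Fast-decodable space--time codes for the $N$-relay and multiple-access MIMO channel,'' \emph{IEEE Trans. Wireless Commun.}, 2016. Statements and numbering refer to arXiv:1412.1257.

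\bibitem{survey}
A.~Barreal and C.~Hollanti, ``On fast-decodable algebraic space--time codes,'' arXiv:1710.05602, 2017.

\bibitem{markin}
N.~Markin and F.~Oggier, ``Iterated space--time code constructions from cyclic algebras,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, pp.~5966--5979, 2013. Numbering refers to arXiv:1205.5134.

\bibitem{jafarkhani}
H.~Jafarkhani, ``A quasi-orthogonal space--time block code,'' \emph{IEEE Trans. Commun.}, vol.~49, no.~1, pp.~1--4, 2001.

\bibitem{tirkkonen}
O.~Tirkkonen, A.~Boariu, and A.~Hottinen, ``Minimal non-orthogonality rate 1 space--time block code for 3+ Tx antennas,'' in \emph{Proc. IEEE Int. Symp. Spread Spectrum Tech. Appl.}, 2000.

\bibitem{su}
W.~Su and X.-G. Xia, ``Signal constellations for quasi-orthogonal space--time block codes with full diversity,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, pp.~2331--2347, 2004.

\bibitem{hll}
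C.~Hollanti, J.~Lahtonen, and H.-f. Lu, ``Maximal orders in the design of dense space--time lattice codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~10, pp.~4493--4510, 2008.

\bibitem{unger}
T.~Unger and N.~Markin, ``Quadratic forms and space--time block codes from generalized quaternion and biquaternion algebras,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~9, pp.~6148--6156, 2011.

\bibitem{berhuy}
G.~Berhuy, N.~Markin, and B.~A. Sethuraman, ``Bounds on fast decodability of space--time block codes, skew-Hermitian matrices, and Azumaya algebras,'' arXiv:1405.5966, 2014.

\end{thebibliography}

\end{document}
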